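\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gst}{g_{\mathrm{st}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introdet}{Theorem~\ref{det}}
\newtheorem*{introgap}{Theorem~\ref{gap}}
\newtheorem*{introquad}{Corollary~\ref{quadratic}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\usepackage{hyperref}

\begin{document}
\title{The stable 4-genus: Casson-Gordon bounds and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
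We prove that a knot whose determinant is not a sum of two squares has positive stable 4-genus, in both the smooth and the topological category. Every odd sum of two squares is the determinant of a knot with stable 4-genus zero, so the condition is optimal. More generally, we show that if the Casson-Gordon signatures of the double branched cover obstruct $K\#K$ from being slice, then the stable 4-genus of $K$ is at least an explicit positive constant depending only on the determinant. For all such knots this answers Livingston's question of whether a knot of infinite concordance order has positive stable 4-genus.
\end{abstract}

\section{Introduction}

In~\cite{Levine}, Levine showed that the algebraic concordance group is isomorphic to $\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$ and that signatures detect its elements of infinite order. Casson and Gordon~\cite{CG78,CG86} then defined finer signatures, which depend on a character of the homology of a branched cover, and used them to find algebraically slice knots that are not slice. Gilmer~\cite{Gilmer82} turned these signatures into lower bounds on the 4-genus $g_4(K)$.

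Livingston and Naik applied Casson-Gordon signatures to knots of algebraic order four. They proved that $K$ has infinite concordance order if some prime $p\equiv 3 \pmod 4$ divides $\det(K)$ exactly once~\cite{LN99}. They later allowed any odd power of $p$, provided the $p$-primary homology of the double branched cover is cyclic~\cite{LN01}. These theorems say that the $n$-fold connected sum $nK$ is never slice, but they do not say that its 4-genus grows with $n$.

The rate of growth is measured by the stable 4-genus
\[
\gst(K)=\lim_{n\to\infty}\frac{g_4(nK)}{n},
\]
introduced by Livingston in~\cite{Livingston}. It vanishes on knots of finite concordance order, and Livingston asked whether it vanishes on any others. Using Gilmer's bound, he found algebraically slice knots with $\gst>0$. Iltgen~\cite{Iltgen} obtained a lower bound on $\gst$ from sums of Casson-Gordon signatures and answered the question for twist knots. Both arguments need information about the values of the signatures.

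Here we give a criterion which needs only the determinant. Throughout, $g_4$ is the locally flat 4-genus, so all of our lower bounds hold for the smooth 4-genus as well.

\begin{introdet}
An odd positive integer is the determinant of a knot with stable 4-genus zero if and only if it is a sum of two squares.
\end{introdet}

Theorem~\ref{det} comes from a dichotomy which holds for every knot. For an odd prime $p$, let $H_p(K)$ be the $p$-primary part of the first homology of the double branched cover of $K$. We say that a knot \emph{passes the Casson-Gordon test at $p$} if the linking form on this group has a metabolizer on which all Casson-Gordon signatures vanish. Slice knots pass the test at every $p$.

\begin{introgap}
If $K\#K$ fails the Casson-Gordon test at $p$, then $g_4(nK)\geq 2^{-18}\,|H_p(K)|^{-8}\,n$ for all $n\geq1$.
\end{introgap}

So an obstruction for the single knot $K\#K$ already forces linear growth of the 4-genus, at a rate which does not depend on the values of the signatures. Combining Theorem~\ref{det} with Levine's classification gives the following statement, which applies to every knot of Seifert genus one.

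\begin{introquad}
If the Alexander polynomial of $K$ has degree two and $\gst(K)=0$, then $K\#K$ is algebraically slice.
\end{introquad}

\begin{rem}
We do not settle Livingston's question in general. Our methods say nothing about a knot $K$ for which $K\#K$ passes the test at every prime, such as a knot of determinant one.
\end{rem}

The proof of Theorem~\ref{gap} uses Fourier analysis on finite abelian groups. By Gilmer's theorem, a surface of small genus for $nK$ gives a subgroup of $H_p(K)^n$ which is close to being a metabolizer and on which the signatures are small. We first show that the signatures vanish exactly on a slightly smaller subgroup. We then show that this cancellation must come, for most of the $n$ summands, from pieces which cancel in pairs. The pairs produce a metabolizer for $K\#K$.

Section~\ref{background} collects what we need about linking forms and Casson-Gordon signatures. Section~\ref{properties} is purely algebraic and carries out the two steps above. Theorems~\ref{gap} and~\ref{det} are proved in Section~\ref{knots}, and Section~\ref{compare} relates them to earlier obstructions. In Section~\ref{computation} we work out a much better constant when $H_p(K)=\Z/p$.

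\section{Background}\label{background}

\subsection{Linking forms}

Fix an odd prime $p$. For a finite abelian $p$-group $H$, write $\rk H$ for its minimal number of generators. This number does not increase on passing to a subgroup or a quotient, and it is subadditive in extensions.

A \emph{linking form} on $H$ is a nonsingular symmetric bilinear pairing $\lambda\colon H\times H\to\Q/\Z$. The annihilators of subgroups satisfy $(A^\perp)^\perp=A$ and $(A+B)^\perp=A^\perp\cap B^\perp$. Put $e(t)=\exp(2\pi i t)$. Every character of a subgroup $A$ has the form $x\mapsto e(\lambda(x,y))$, and this identifies the character group of $A$ with $H/A^\perp$. A subgroup $M$ is \emph{isotropic} if $M\subseteq M^\perp$ and is a \emph{metabolizer} if $M=M^\perp$. The \emph{defect} of an isotropic subgroup is
\[
\df(M)=\rk(M^\perp/M).
\]

\begin{prop}[\cite{AHV,MH}]\label{witt}
The Witt group of linking forms on finite abelian $p$-groups is isomorphic to the Witt group of $\mathbb{F}_p$. It is cyclic of order four when $p\equiv3\pmod4$.
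\end{prop}

\begin{cor}\label{square}
If $p\equiv 3\pmod 4$ and $\lambda\oplus\lambda$ has a metabolizer, then $|H|$ is a square.
\end{cor}

\begin{proof}
The parity of $\log_p|H|$ is a surjective homomorphism from the Witt group $\Z/4$ to $\Z/2$. It therefore vanishes on every class of order at most two.
\end{proof}

\subsection{Casson-Gordon signatures}

Let $m$ be a power of $p$ and let $Y$ be a closed oriented 3-manifold with a homomorphism $\psi\colon H_1(Y)\to\Z/m\times\Z$. For some $r>0$, the union of $r$ copies of $(Y,\psi)$ bounds a 4-manifold $W$ over $\Z/m\times\Z$. Sending the two generators to $e(1/m)$ and $t$ gives a twisted intersection form of $W$ over $\mathbb{C}(t)$. Let $\sigma_1(W)$ be the average of the two one-sided limits of its signature as $t\to1$ along the unit circle. This is an integer, since both limits have the parity of the rank of the form. The rational number
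\[
\sigma(Y,\psi)=\frac1r\big(\sigma_1(W)-\sign W\big)
\]
does not depend on $r$ or $W$.

Now let $\Sigma$ be the double branched cover of a knot $K$, with linking form $\lk$. Its first homology has odd order $\det(K)$. An element $x\in H_p(K)$ defines a character $\chi_x=\lk(x,\cdot)$. We regard it as taking values in $\Z/m\cong\frac1m\Z/\Z$, where $m$ is the exponent of $H_p(K)$. The double cover $Y$ of zero surgery on $K$ is obtained from $\Sigma$ by surgery on the lift of $K$, and $H_1(Y)=H_1(\Sigma)\oplus\Z$. We write
\[
f_K(x)=\sigma(Y,\chi_x\oplus\mathrm{id}).
\]
This is the Casson-Gordon signature $\sigma_1\tau(K,\chi_x)$ of~\cite{CG86}. We use three of its properties.

\begin{prop}[\cite{Gilmer83,Litherland}]\label{additive}
We have $f_K(0)=0$ and $f_{K\#J}(x,y)=f_K(x)+f_J(y)$.
\end{prop}

\begin{prop}[Theorem~1 of~\cite{Gilmer82}]\label{gilmer}
Let $J$ be a knot with $g_4(J)=g$ and classical signature $\sigma(J)$. The linking form of its double branched cover is an orthogonal sum $\beta_1\oplus\beta_2$ with the following properties.
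\begin{enumerate}
\item The form $\beta_1$ has an even presentation of rank $2g$ and signature $\sigma(J)$.
\item The form $\beta_2$ has a metabolizer in which every nonzero element $x$ of prime power order satisfies $|f_J(x)+\sigma(J)|\leq4g$.
\end{enumerate}
\end{prop}

Gilmer works with smooth surfaces. The statement also holds for locally flat surfaces, which have normal bundles~\cite{FQ}; see for example~\cite{Miller}.

The third property is that $f_K$ determines the linking form. This is the key input in~\cite{LN99,LN01}. We include a proof in our normalization.

\begin{lem}\label{congruence}
There is a sign $\epsilon$ such that $f_K(x)\equiv2\epsilon\lk(x,x)\pmod\Z$ for all $x\in H_p(K)$.
\end{lem}

\begin{proof}
The invariant $\sigma(Y,\psi)$ is additive under disjoint union, and it is an integer when $(Y,\psi)$ bounds. So its reduction modulo $\Z$ is a homomorphism on
\[
\Omega_3(\Z/m\times\Z)\cong H_3(\Z/m\times\Z)\cong\Z/m.
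\]
A second homomorphism to $\Q/\Z$ is $Q(Y,\psi)=\langle\chi\smile\delta\chi,[Y]\rangle$. Here $\chi\in H^1(Y;\Q/\Z)$ is the first component of $\psi$ and $\delta$ is the Bockstein map to $H^2(Y;\Z)$.

The bordism group is generated by $m$-surgery on the unknot, with the meridian sent to $(1,0)$. On this generator $Q=\pm1/m$, and $\sigma=\pm(1-2(m-1)/m)$ by Lemma~3.1 of~\cite{CG78}. Hence $\sigma\equiv\pm2Q$ on the whole group, with a single choice of sign.

Finally, the lift of $K$ is null-homologous in $\Sigma$, so $\chi_x$ extends over the trace of the surgery from $\Sigma$ to $Y$. We may therefore evaluate $Q$ on $\Sigma$, where it equals $\lk(x,x)$ up to a universal sign.
\end{proof}

\section{Properties of lifted linking forms}\label{properties}

This section isolates the algebraic content of Lemma~\ref{congruence}. A \emph{lifted form} $(H,f)$ is a finite abelian $p$-group $H$ with a linking form $\lambda$ and a function $f\colon H\to\Q$ such that
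\[
f(0)=0\qquad\text{and}\qquad f(x)\equiv\lambda(x,x)\pmod\Z.
\]
Since $p$ is odd, $f$ determines $\lambda$. An isomorphism of lifted forms is a group isomorphism preserving $f$, and the \emph{opposite} of $(H,f)$ is $(H,-f)$. We write $h=|H|$ and let $p^k$ be the exponent of $H$. Note that $f$ takes values in $\frac1h\Z$.

We give $H^n$ the orthogonal sum of the linking forms, still denoted $\lambda$, and the function
\[
F(x_1,\ldots,x_n)=f(x_1)+\cdots+f(x_n).
\]
Let $\iota_i\colon H\to H^n$ be the inclusion of the $i$-th summand. The \emph{oscillation} of a real function is its maximum minus its minimum. For a subgroup $M\subseteq H^n$, we write $\osc(M)$ for the oscillation of $F|_M$. We call $M$ \emph{null} if $F|_M=0$. The Fourier expansion of $f$ is written
\[
f(x)=\sum_{y\in H}\hat f(y)\,e(\lambda(x,y)).
\]

Our goal is to show that, unless $H^2$ has a null metabolizer, no isotropic subgroup of $H^n$ has both defect and oscillation small compared with $n$.

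We start by removing the part of $H$ which cancels by itself. Call an isotropic subgroup $N\subseteq H$ \emph{removable} if $f(x+a)=f(x)$ for all $x\in N^\perp$ and $a\in N$. Call $(H,f)$ \emph{reduced} if its only removable subgroup is zero.

\begin{lem}\label{reduce}
For every lifted form $(H,f)$ there is a reduced lifted form $(H_0,f_0)$, with $H_0$ a subquotient of $H$, such that the following hold.
\begin{enumerate}
\item If $H_0^2$ has a null metabolizer, then so does $H^2$.
\item For each isotropic $M\subseteq H^n$ there is an isotropic $M_0\subseteq H_0^n$ with $\df(M_0)\leq\df(M)$ and $\osc(M_0)\leq\osc(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a maximal removable subgroup $N$. Then $\lambda$ and $f$ descend to a lifted form on $H_0=N^\perp/N$. The preimage of a removable subgroup of $H_0$ is removable, so $H_0$ is reduced. The preimage in $N^\perp\oplus N^\perp$ of a null metabolizer of $H_0^2$ is a null metabolizer of $H^2$, which proves the first statement.

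For the second, put $P=N^n$ and $M_0=((M\cap P^\perp)+P)/P$. This subgroup is isotropic, and every value taken on it is a value of $F$ on $M$. Its annihilator in $H_0^n$ is
\[
\big((M^\perp+P)\cap P^\perp\big)/P=\big((M^\perp\cap P^\perp)+P\big)/P.
\]
So $M_0^\perp/M_0$ is a quotient of $(M^\perp\cap P^\perp)/(M\cap P^\perp)$, which is a subgroup of $M^\perp/M$.
\end{proof}

The next proposition replaces small oscillation by exact vanishing. Its proof uses the deletion method of probabilistic combinatorics~\cite{AS}.

\begin{prop}\label{flatten}
Every subgroup $M\subseteq H^n$ contains a null subgroup $M'$ with
\[
\rk(M/M')\leq2k\sqrt{h^3\,n\osc(M)}.
\]
\end{prop}

\begin{proof}
Let $G$ be any subgroup of $M$, and write its character group $\widehat G$ additively. A \emph{frequency} of $G$ is a nonzero character whose coefficient in the Fourier expansion of $F|_G$ is nonzero. Each frequency is represented by some $\iota_i y$. So there are at most $nh$ frequencies, and each has order at most $p^k$.

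For a subgroup $\Gamma\subseteq\widehat G$, let $\Gamma^0\subseteq G$ be the common kernel of its elements, and let $F_\Gamma(x)$ be the average of $F$ over $x+\Gamma^0$. The function $F_\Gamma$ is the part of the Fourier expansion of $F|_G$ supported on $\Gamma$, and its oscillation is at most $\osc(M)$. Each of its values is a sum of $n$ averages of $f$ over cosets of subgroups of $H$. Hence $F_\Gamma$ takes values in $h^{-2}\Z$.

Suppose that $\psi_1,\ldots,\psi_s$ are frequencies for which the sum of the cyclic groups $C_j=\langle\psi_j\rangle$ is direct. We claim that
\begin{equation}\label{sbound}
s\leq2\sqrt{h^3\,n\osc(M)}.
\end{equation}
Call a frequency \emph{mixed} if it lies in $\bigoplus C_j$ and has at least two nonzero components. Choose a random subset $J\subseteq\{1,\ldots,s\}$ by including each index independently with probability $\theta=s/(2nh)$. A given mixed frequency lies in $\bigoplus_{j\in J}C_j$ with probability at most $\theta^2$. For each one that does, delete from $J$ the index of one of its nonzero components. The expected number of indices left is at least
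\[
\theta s-\theta^2nh=\frac{s^2}{4nh}.
\]
So there is a set $J$ of at least this size for which $\Gamma=\bigoplus_{j\in J}C_j$ contains no mixed frequency.

For this $\Gamma$, the function $F_\Gamma$ differs from $\sum_{j\in J}F_{C_j}$ by a constant. Each $F_{C_j}$ is a nonconstant function on $G/C_j^0$ with values in $h^{-2}\Z$, so its oscillation is at least $h^{-2}$. The map $G\to\prod_{j\in J}G/C_j^0$ is onto, because the dual map $\bigoplus_{j\in J} C_j\to\widehat G$ is injective. The oscillations of the $F_{C_j}$ therefore add, and
\[
\osc(M)\geq\frac{|J|}{h^2}\geq\frac{s^2}{4nh^3}.
\]
This proves~\eqref{sbound}.

Now take the family $\psi_1,\ldots,\psi_s$ to be maximal. Put $\Gamma=\bigoplus_{j=1}^s C_j$ and $G'=\Gamma^0$, so that $\rk(G/G')=s$. By maximality, every frequency $\psi$ of $G$ satisfies $\langle\psi\rangle\cap\Gamma\neq0$. Its restriction to $G'$ thus has smaller order than $\psi$. Every frequency of $G'$ is the restriction of a frequency of $G$.

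Start with $G=M$ and repeat the passage from $G$ to $G'$ a total of $k$ times. We reach a subgroup $M'$ with no frequencies, on which $F$ is constant and equal to $F(0)=0$. Applying~\eqref{sbound} at each step bounds $\rk(M/M')$.
\end{proof}

To study null subgroups we split a lifted form into canonical pieces. Let
\[
S=\{y\in H\mid y\neq0,\ \hat f(y)\neq0\}.
\]
The set $S$ generates $H$. Indeed, if $a$ is orthogonal to $S$ then $f(x+a)=f(x)$ for all $x$. This gives $2\lambda(x,a)\equiv f(x+a)-f(x)-f(a)=0$ for all $x$, so $a=0$.

Join $y,z\in S$ by an edge when $\lambda(y,z)\neq0$, and call the connected components of this graph \emph{blocks}. The subgroups $\langle X\rangle$ generated by the blocks are pairwise orthogonal and generate $H$. Since $\lambda$ is nonsingular, it is nonsingular on each $\langle X\rangle$ and $H$ is their direct sum. As $f(0)=0$, we have $f(x)=\sum_{y\in S}\hat f(y)(e(\lambda(x,y))-1)$. So $(H,f)$ is the orthogonal sum of the lifted forms $(\langle X\rangle,f)$, and
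\begin{equation}\label{blockformula}
f(x)=\sum_{y\in X}\hat f(y)\big(e(\lambda(x,y))-1\big)\qquad\text{for }x\in\langle X\rangle.
\end{equation}
The isomorphism class of $(\langle X\rangle,f)$ is the \emph{type} of the block $X$.

\begin{lem}\label{opposite}
Suppose that $y\mapsto y'$ is a bijection between blocks $X$ and $X'$ with $\lambda(y',z')=-\lambda(y,z)$ and $\hat f(y')=-\hat f(y)$ for all $y,z\in X$. Then $X$ and $X'$ have opposite types.
\end{lem}

\begin{proof}
An integer combination of elements of a block is zero exactly when it is orthogonal to that block. So the bijection extends to an isomorphism $\phi\colon\langle X\rangle\to\langle X'\rangle$ which negates $\lambda$. By~\eqref{blockformula}, $f(\phi(x))=-f(-x)$. Then $-\phi$ carries $f$ to $-f$.
\end{proof}

We will detect defect by the following observation.

\begin{lem}\label{rank}
Let $M$ be isotropic and let $u_1,v_1,\ldots,u_t,v_t\in M^\perp$. If $\lambda(u_j,v_l)$ is nonzero exactly when $j=l$, then $t\leq\df(M)$.
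\end{lem}

\begin{proof}
The homomorphism $M^\perp\to(\Q/\Z)^t$ given by pairing with the $v_l$ vanishes on $M$. Its image contains a direct sum of $t$ nontrivial cyclic groups.
\end{proof}

\begin{prop}\label{pairing}
Let $(H,f)$ be a reduced lifted form which is not isomorphic to its opposite. Then every null isotropic subgroup $M\subseteq H^n$ satisfies $n\leq34h^2\df(M)$.
\end{prop}

\begin{proof}
Put $r=\df(M)$, and note that $h\geq3$. The Fourier coefficients of $F|_M$ vanish, so for every coset $\gamma$ of $M^\perp$ in $H^n$ we have
\begin{equation}\label{cancel}
\sum_{(i,y)\,:\,\iota_iy\in\gamma}\hat f(y)=0.
\end{equation}
We will discard a set of indices $i$ whose size is bounded in terms of $r$, and show that at the remaining indices the terms of~\eqref{cancel} cancel in pairs.

\medskip
\emph{Step 1.} Let $N_i=\{y\in H\mid\iota_iy\in M^\perp\}$, and let $B$ be the set of indices with $N_i\neq0$. We show that $|B|\leq4r$.

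If $N_i$ is not isotropic, then $\iota_iN_i$ contains two elements, possibly equal, with nonzero pairing. By Lemma~\ref{rank} this happens for at most $r$ indices.

Let $I$ be the set of the other indices in $B$, and take $i\in I$. Since $H$ is reduced, the restriction of $f$ to $N_i^\perp$ is not invariant under translation by $N_i$. The Fourier coefficients of this restriction are the sums of $\hat f$ over the cosets of $N_i$. So there are $y\in H$ and $a\in N_i$ with
\[
\lambda(y,a)\neq0\qquad\text{and}\qquad\sum_{w\in y+N_i}\hat f(w)\neq0.
\]
This sum is the contribution of the index $i$ to~\eqref{cancel} for the coset of $\iota_iy$. Some other index $j(i)$ must contribute as well, so $u_i=\iota_iy-\iota_{j(i)}z$ lies in $M^\perp$ for some $z\in H$. Put $v_i=\iota_ia\in M^\perp$. Then $\lambda(u_i,v_i)\neq0$, and $\lambda(u_i,v_l)=0$ unless $l=i$ or $l=j(i)$.

Form a graph on $I$ by joining $i$ to $j(i)$ whenever $j(i)\in I$. Every subgraph has at most as many edges as vertices, and so has a vertex of degree at most two. The graph is therefore 3-colorable. Lemma~\ref{rank} applies to each color class and gives $|I|\leq3r$.

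\medskip
\emph{Step 2.} Consider the pairs $(i,y)$ with $i\notin B$ and $y\in S$. Group them into \emph{classes} according to the coset $\iota_iy+M^\perp$. Since $N_i=0$, this coset is never $M^\perp$ itself, and distinct members of a class have distinct indices.

Call a class \emph{clean} if its coset contains no element $\iota_jz$ with $j\in B$. By~\eqref{cancel}, the coefficients $\hat f(y)$ of the members of a clean class add up to zero. In particular a clean class has at least two members. At most $h|B|$ classes are not clean. Let $B'$ be the set of indices appearing in a class which is not clean and has at most two members. Then $|B'|\leq2h|B|\leq8hr$.

Put a cyclic order on each class. In a class with at least three members, the \emph{successors} of a member are the next two members. In a class with two members, each is the only successor of the other. Thus every pair $(i,y)$ with $i\notin B\cup B'$ has a successor.

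Let $B''$ be the set of $i\notin B\cup B'$ for which there are $y,z\in S$, a successor $(j,y')$ of $(i,y)$, and a successor $(l,z')$ of $(i,z)$, such that
\begin{equation}\label{irregular}
\lambda(\iota_iy-\iota_jy',\ \iota_iz-\iota_lz')\neq0.
\end{equation}
Both arguments in~\eqref{irregular} lie in $M^\perp$. For each $i\in B''$, fix one such choice and let $T_i=\{i,j,l\}$. A pair is a successor of at most two pairs, so an index belongs to at most $1+2h$ of the sets $T_i$. Choosing greedily, we find at least $|B''|/(3+6h)$ of these sets which are pairwise disjoint. Lemma~\ref{rank} then gives $|B''|\leq(3+6h)r$.

Call an index \emph{regular} if it lies outside $B\cup B'\cup B''$. The number of indices which are not regular is at most $(7+14h)r\leq17hr$.

\medskip
\emph{Step 3.} Let $i$ be regular. Then the left side of~\eqref{irregular} vanishes for all choices. It equals $\lambda(y,z)$ if $j\neq l$, and it equals $\lambda(y,z)+\lambda(y',z')$ if $j=l$.

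Given $y\in S$, choose $z\in S$ with $\lambda(y,z)\neq0$. Every successor of $(i,y)$ must have the same index as every successor of $(i,z)$. Two distinct successors of $(i,y)$ would have distinct indices, so the class of $(i,y)$ has exactly two members. Since $i\notin B'$, this class is clean. Its other member $(j,y')$ therefore satisfies $\hat f(y')=-\hat f(y)$.

The same argument shows that the index $j$ is the same for adjacent elements of $S$, so it is constant on each block $X$. It follows that $\lambda(y',z')=-\lambda(y,z)$ for all $y,z\in X$. Hence $y\mapsto y'$ maps $X$ injectively into a single block $X'$.

If $j$ is regular too, the same reasoning applies to $X'$ at the index $j$ and maps it back into $X$ at the index $i$. Then $y\mapsto y'$ is a bijection from $X$ to $X'$, and the two blocks have opposite types by Lemma~\ref{opposite}. In this case we match $(i,X)$ with $(j,X')$.

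At most $17h^2r$ pairs $(i,X)$ are unmatched because $i$ is not regular. At most $17h^2r$ more are unmatched because $j$ is not regular, since distinct pairs $(i,X)$ use distinct members $(j,y')$. So at most $34h^2r$ pairs are unmatched.

Since $(H,f)$ is not isomorphic to its opposite, some type occurs among its blocks more often than the opposite type. Over all $n$ indices the excess is at least $n$, so at least $n$ pairs are unmatched.
\end{proof}

\begin{thm}\label{algebra}
Let $(H,f)$ be a lifted form such that $H^2$ has no null metabolizer. Then every isotropic subgroup $M\subseteq H^n$ satisfies
\[
n\leq34h^2\Big(\df(M)+4k\sqrt{h^3\,n\osc(M)}\Big).
\]
\end{thm}

\begin{proof}
Passing to a subquotient does not increase $h$ or $k$, so by Lemma~\ref{reduce} we may assume that $(H,f)$ is reduced. It is not isomorphic to its opposite, since the graph of such an isomorphism would be a null metabolizer of $H^2$.

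Let $M'\subseteq M$ be the null subgroup from Proposition~\ref{flatten}. We have $M'\subseteq M\subseteq M^\perp\subseteq M'^\perp$, and $M'^\perp/M^\perp$ is the character group of $M/M'$. So $\df(M')\leq\df(M)+2\rk(M/M')$. Now apply Proposition~\ref{pairing} to $M'$.
\end{proof}

\begin{example}\label{seven}
Let $H=\Z/7$ with $\lambda(x,y)=xy/7$, and set
\[
f(\pm1)=\tfrac17,\qquad f(\pm2)=-\tfrac37,\qquad f(\pm3)=\tfrac27.
\]
The mean of $f$ is zero, so the mean of $F$ over every subgroup of $H^n$ is zero. Its mean square over $H^n$ is a constant times $n$, which by itself only produces values of size about $\sqrt n$. However, $H^2$ has no metabolizer at all. Theorem~\ref{algebra} shows that on every metabolizer of $H^n$ the function $F$ takes a value of size at least a constant times $n$.
\end{example}

\section{The stable 4-genus and the determinant}\label{knots}

We now return to knots. The two main results are the following.

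\begin{thm}\label{gap}
If $K\#K$ fails the Casson-Gordon test at $p$, then $g_4(nK)\geq 2^{-18}\,|H_p(K)|^{-8}\,n$ for all $n\geq1$.
\end{thm}

\begin{thm}\label{det}
An odd positive integer is the determinant of a knot with stable 4-genus zero if and only if it is a sum of two squares.
\end{thm}

\begin{rem}
The knots with stable 4-genus zero constructed in the proof have order at most two in the smooth concordance group. So Theorem~\ref{det} also holds for the smooth stable 4-genus.
\end{rem}

By Proposition~\ref{additive} and Lemma~\ref{congruence}, $(H_p(K),f_K)$ is a lifted form with $\lambda=2\epsilon\lk$. The forms $\lambda$ and $\lk$ have the same annihilators. Gilmer's theorem now takes the following shape.

\begin{lem}\label{translate}
If $g_4(nK)=g$, then $H_p(K)^n$ has an isotropic subgroup $M$ with $\df(M)\leq2g$ and $\osc(M)\leq8g$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{gilmer} to $J=nK$, and let $M$ be the $p$-primary part of the metabolizer of $\beta_2$. Then $M^\perp/M$ is the $p$-primary part of the group underlying $\beta_1$, which has at most $2g$ generators.

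By Proposition~\ref{additive} we have $f_J=F$. So $|F(x)+\sigma(J)|\leq4g$ for all nonzero $x\in M$. The same inequality holds for $x=0$ because $|\sigma(J)|\leq2g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
The hypothesis says that $H_p(K)^2$ has no null metabolizer. In particular $h=|H_p(K)|\geq3$. Put $c=g_4(nK)/n$, and assume as we may that $c\leq1$. Lemma~\ref{translate} and Theorem~\ref{algebra} give
\[
\frac1{34h^2}\leq2c+4k\sqrt{8h^3c}\leq12\,k\,h^{3/2}\sqrt c.
\]
The second inequality uses $c\leq\sqrt c$ and $kh^{3/2}\geq5$. Hence $c\geq408^{-2}k^{-2}h^{-7}$. To finish, note that $408^2<2^{18}$ and $k^2\leq3^k\leq h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
Suppose that $\det(K)$ is not a sum of two squares. Then some prime $p\equiv3\pmod4$ divides it to an odd power, so $|H_p(K)|$ is not a square. By Corollary~\ref{square}, the linking form on $H_p(K\#K)$ has no metabolizer. Thus $K\#K$ fails the Casson-Gordon test at $p$, and $\gst(K)>0$ by Theorem~\ref{gap}.

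Conversely, an odd sum of two squares can be written as $d^2p_1\cdots p_t$ with $d$ odd and each $p_i$ a prime congruent to $1$ modulo $4$. Choose $q_i$ with $q_i^2\equiv-1\pmod{p_i}$. The two-bridge knot $K_i$ with fraction $p_i/q_i$ is amphichiral and invertible, so $K_i\#K_i$ is smoothly slice. The knot
\[
T_{2,d}\#-T_{2,d}\#K_1\#\cdots\#K_t
\]
has determinant $d^2p_1\cdots p_t$ and concordance order at most two. Its stable 4-genus is therefore zero.
\end{proof}

\section{Comparisons with other obstructions}\label{compare}

Theorem~\ref{det} parallels a classical fact going back to Goeritz~\cite{Goeritz}: the determinant of an amphichiral knot is a sum of two squares. See~\cite{Stoimenow} for this and for its converse.

The Levine-Tristram signatures show that $\gst(K)>0$ whenever $K$ has infinite algebraic order, and they give no bound on $\gst$ otherwise. The new cases of Theorem~\ref{det} are knots of algebraic order four. For quadratic Alexander polynomials it covers all such knots.

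\begin{thm}[Corollary~23 of~\cite{Levine}]\label{levine}
If the Alexander polynomial of $K$ has degree two and $K$ has algebraic order four, then some prime $p\equiv3\pmod4$ divides $\det(K)$ to an odd power.
\end{thm}

\begin{cor}\label{quadratic}
If the Alexander polynomial of $K$ has degree two and $\gst(K)=0$, then $K\#K$ is algebraically slice.
\end{cor}

\begin{proof}
Signatures rule out infinite algebraic order, and Theorems~\ref{det} and~\ref{levine} rule out order four.
\end{proof}

For polynomials of higher degree, a knot of algebraic order four can have a determinant which is a sum of two squares. Theorem~\ref{det} does not apply to those knots.

The closest earlier result is the theorem of Livingston and Naik.

\begin{thm}[\cite{LN99,LN01}]\label{ln}
If $p\equiv3\pmod4$ and $H_p(K)$ is cyclic of order an odd power of $p$, then $K$ has infinite concordance order.
\end{thm}

Theorem~\ref{det} strengthens the conclusion from $g_4(nK)\geq1$ to linear growth of $g_4(nK)$, and it makes no assumption on the structure of $H_p(K)$.

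\begin{example}
The pretzel knot $P(63,63,-105)$ has genus one and determinant $3^3\cdot7^3$. Its Alexander polynomial has no roots on the unit circle, so all of its Levine-Tristram signatures vanish. Its double branched cover has first homology $\Z/21\oplus\Z/441$, so Theorem~\ref{ln} applies at neither prime. By Theorem~\ref{det}, this knot and every other knot with the same Seifert matrix have positive stable 4-genus.
\end{example}

Iltgen's bound~\cite{Iltgen} is also derived from Gilmer's theorem. It uses the sums of the signatures over subgroups of prime order, and when it applies its constant is typically much better than ours. It gives nothing when those sums vanish, as they do for the lifted form in Example~\ref{seven}.

In the smooth category, infinite order can also be established with Heegaard Floer correction terms~\cite{JN,GRS} or with Donaldson's theorem, which Lisca~\cite{Lisca} used to find the concordance order of every two-bridge knot. Those arguments concern rational homology balls and do not show that $g_4(nK)$ grows. Theorem~\ref{det} answers Livingston's question for the two-bridge knots whose determinant is not a sum of two squares. We do not know the answer for all two-bridge knots.

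\section{Computation of a better constant for $H_p(K)=\Z/p$}\label{computation}

The constant in Theorem~\ref{gap} is far from optimal. When $p$ divides the determinant exactly once, a dimension count can replace Proposition~\ref{pairing}.

\begin{prop}\label{prime}
Suppose that $H_p(K)=\Z/p$ and that no $a\in\Z/p$ satisfies $f_K(ax)=-f_K(x)$ for all $x$. Then $g_4(nK)\geq n/(1200p)$ for all $n\geq1$.
\end{prop}

By Lemma~\ref{congruence}, such an $a$ would satisfy $a^2=-1$. So the second hypothesis is automatic when $p\equiv3\pmod4$.

\begin{proof}
Put $g=g_4(nK)$ and suppose that $c=g/n$ is less than $1/(1200p)$. The subspace $M\subseteq\mathbb{F}_p^n$ from Lemma~\ref{translate} has dimension at least $n/2-g$.

Sort the coordinate functions which are nonzero on $M$ into classes of proportional ones. Each class spans a line in the dual space $M^*$, and these lines span $M^*$. At most $n/3$ classes have three or more members. So there are $s\geq n/6-g$ linearly independent lines whose classes have one or two members.

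A class with one or two members contributes to $F$ a function $f_K(\ell(x))$ or $f_K(\ell(x))+f_K(a\ell(x))$, where $\ell$ spans its line. Both functions are nonconstant and take values in $\frac1p\Z$, so each has oscillation at least $1/p$.

Select each of the $s$ lines independently with probability $\theta=s/(2n)$. Any other line of a class lies in the span of the selected ones with probability at most $\theta^2$. Deleting as in the proof of Proposition~\ref{flatten}, we obtain at least $s^2/(4n)$ of the $s$ lines whose span $\Gamma$ contains the line of no other class.

Averaging over the common kernel of $\Gamma$ preserves the contributions of the chosen classes and makes all other contributions constant. The chosen lines are independent, so their oscillations add. Therefore
\[
8g\geq\osc(M)\geq\frac{s^2}{4np},\qquad\text{which gives}\qquad c\geq\frac{(1/6-c)^2}{32p}.
\]
Since $c<1/3600$, the right side exceeds $1/(1200p)$. This is a contradiction.
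\end{proof}

For example, the knot $7_7$ has determinant $21$ and algebraic order four. Proposition~\ref{prime} with $p=3$ gives $\gst(7_7)\geq1/3600$. The same bound holds for every knot whose determinant is divisible by $3$ but not by $9$.

\end{document}
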